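\documentclass[leqno,11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\pr}{\mathbb P}
\newcommand{\Pm}{\mathbf P}
\newcommand{\Em}{\mathbf E}
\newcommand{\Sym}{\mathcal S}
\newcommand{\ee}{\mathbf e}

\begin{document}

\title[Queues in series and non-crossing probabilities]{A short proof of the non-crossing formula\\ for queues in series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dieker and Warren wrote the probability that an initially empty series Jackson network is empty at time $t$ as a finite signed sum of non-crossing probabilities for Poisson processes. We prove their formula from first principles, using one product of difference operators and the Vandermonde determinant. Their second formula, for the distance to equilibrium, follows by letting an arrival rate tend to zero. We also give a direct proof that the bottleneck station determines the relaxation time, without their assumption that the service rates are distinct.
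\end{abstract}

\maketitle

\section{Introduction}
An M/M/1 queue that starts empty is empty at time $t$ exactly when no interval $(s,t]$ contains more arrivals than potential services. Reading the two Poisson streams backwards from $t$ gives
\begin{equation}
\label{eq:single}
\pr(Q(t)=0\mid Q(0)=0)=\pr(T>t),
\end{equation}
where $T$ is the first time that the arrival stream overtakes the service stream. Dieker and Warren~\cite{DW} extended (\ref{eq:single}) to $N$ stations in series. The right-hand side then becomes a signed sum of $N!$ non-crossing probabilities, one for each ordering of the service rates. The purpose of this paper is to give a short proof of that result, which is Theorem~\ref{thm:main} below, and of its consequences.

The link between queues in series and non-crossing processes was developed by O'Connell and Yor~\cite{OY} and by O'Connell~\cite{OC}, who used the Robinson--Schensted correspondence to study transient probabilities. The proof in \cite{DW} starts from the formula of R\'akos and Sch\"utz~\cite{RS} for the exclusion process. It factorizes that formula as $\Pi P_t\Lambda$ by means of the Karlin--McGregor and Cauchy--Binet identities. It then uses a description of $\Lambda$ by Gelfand--Tsetlin patterns, proved in \cite{DW1}, to recognize a Schur polynomial, which it finally expands as a ratio of determinants.

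We use none of these results. Our starting point is a difference operator $J$ that carries antisymmetric functions to functions which do not feel the blocking of idle servers. The indicator of the empty system is the image under $J$ of an explicit antisymmetric function, essentially because the difference operator $\varphi\mapsto\varphi(\cdot+1)-a\varphi$ annihilates $m\mapsto a^m$. The theorem follows at once, and no transition kernel has to be computed.

Some of the ingredients are old. The operator $J$ is the kernel $\Pi$ of \cite{DW1,DW} written as a product, and the intertwining it satisfies is due to those papers. Replacing blocking by a boundary condition is the device of Sch\"utz~\cite{Sch} and of \cite{RS}; see \cite{FSW} for a version with the backward equation. Meeting such a condition by applying first-order operators to an antisymmetric function goes back to Gaudin's treatment of the Bose gas~\cite{Gau}. What we add is the observation that $J$ can be applied directly to the event of interest, so that its inverse $\Lambda$, and the combinatorics attached to it, drop out of the proof.

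\subsection*{The approach to equilibrium}
Blanc~\cite{Bl} found the relaxation time of two queues in series and conjectured that the bottleneck station determines it in general. As in \cite{DW}, the relaxation time here means the reciprocal of the exponential rate at which the left-hand side of (\ref{eq:single}) approaches its limit. The conjecture is proved in \cite{DW} for distinct rates, by combining the non-crossing formula with a large deviation principle. Theorem~\ref{thm:relax} proves it for all stable rates, independently of that formula. The tools are standard ones: time reversal in the manner of Loynes~\cite{Lo}, a union bound over paths (compare \cite{Ga}), and exponential tilting. The same constant governs the essential spectral radius, as shown by Ignatiouk-Robert and Tibi~\cite{IT}. Bounds on the $L^2$ spectral gap of Jackson networks can be found in \cite{LS}.

\subsection*{The model}
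Customers arrive at rate $\nu_0>0$ and visit stations $1,\ldots,N$ in order, where they are served at rates $\nu_1,\ldots,\nu_N>0$. The load of station $j$ is $\rho_j=\nu_0/\nu_j$. Let
\[
W=\{x\in\Z^{N+1}:x_0\ge\cdots\ge x_N\},
\]
and let $\ee_0,\ldots,\ee_N$ be the unit vectors. The network is described by a process $D$ in $W$, driven by independent Poisson clocks of rates $\nu_0,\ldots,\nu_N$. When clock $k$ rings, $D$ moves to $D+\ee_k$ if this point lies in $W$, and is \emph{blocked} otherwise. Thus $D_0$ counts arrivals and $D_k$ counts departures from station $k$. The queue lengths are $Q_k=D_{k-1}-D_k$, and we put
\[
k_t(q,q')=\pr(Q(t)=q'\mid Q(0)=q).
\]

Under $\Pm^\lambda_z$, the process $X=(X_0,\ldots,X_N)$ starts at $z\in W$ and its coordinates are independent Poisson counting processes with rates $\lambda_0,\ldots,\lambda_N$. We omit the subscript when $z=0$. The first exit time of $X$ from $W$ is $T$, and $\Pm^\lambda(T>t)$ is called a \emph{non-crossing probability}.

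\subsection*{Outline and notation}
Section~\ref{sec:dep} introduces $J$, and Section~\ref{sec:id} proves the two identities of \cite{DW} for $k_t(0,0)$. These two sections contain the whole proof of the main theorem. Section~\ref{sec:relax} treats relaxation times, and Section~\ref{sec:gen} treats arbitrary initial and final states. Results in \cite{DW} are quoted by their numbers in the arXiv version.

We write $\lambda^x=\prod_i\lambda_i^{x_i}$, $|\lambda|=\sum_i\lambda_i$ and $\delta=(N,N-1,\ldots,0)$. For $\sigma$ in the group $\Sym_{N+1}$ of permutations of $\{0,\ldots,N\}$, let $\sigma(\nu)=(\nu_{\sigma(0)},\ldots,\nu_{\sigma(N)})$. Finally,
\[
\omega_m(\lambda)=\prod_{0\le i<j<m}\Bigl(1-\frac{\lambda_j}{\lambda_i}\Bigr).
\]

\section{The departure process}
\label{sec:dep}
This section compares $D$ and $X$ one ring at a time. For a function $u$ on $W$, let $Ku(d)=\sum_k\nu_ku(d^k)$, where $d^k=d+\ee_k$ if this point lies in $W$ and $d^k=d$ otherwise. Let $b_n(z,z')$ be the number of paths from $z$ to $z'$ that take $n$ steps from $\{\ee_0,\ldots,\ee_N\}$ and stay in $W$. Conditioning on the number of rings in $[0,t]$ gives, for $A\subset W$,
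\begin{align}
\pr(D(t)\in A\mid D(0)=d)&=e^{-|\nu|t}\sum_{n\ge0}\frac{t^n}{n!}\,K^n1_A(d),\label{eq:poisD}\\
\Pm^\lambda_z(X(t)=z',\,T>t)&=e^{-|\lambda|t}\sum_{n\ge0}\frac{t^n}{n!}\,b_n(z,z')\lambda^{z'-z}.\label{eq:poisX}
\end{align}

On functions on $\Z^{N+1}$, define the commuting shifts $S_if(x)=f(x+\ee_i)$ and set
\[
M=S_0+\cdots+S_N,\qquad R=\prod_{0\le i<j\le N}(S_i-\nu_j),\qquad Jf(x)=\nu^{-x}Rf(x).
\]
Call $f$ \emph{antisymmetric} if it changes sign when any two of its arguments are exchanged. Such a function vanishes wherever two arguments agree, and $Mf$ is again antisymmetric.

\begin{proposition}
\label{prop:J}
Let $f$ be antisymmetric and $n\ge0$.
\begin{enumerate}
\item[(a)] $K^nJf=JM^nf$ on $W$.
\item[(b)] $M^nf(z+\delta)=\sum_{z'\in W}b_n(z,z')f(z'+\delta)$ for $z\in W$.
\item[(c)] $Jf(d)=\nu^{-d}f(d+\delta)$ if $d_0=\cdots=d_N$.
\end{enumerate}
\end{proposition}

\begin{proof}
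Since $Mf$ is antisymmetric, it is enough to prove (a) and (b) for $n=1$ and iterate.

(a) The step $\ee_k$ is blocked at $d\in W$ exactly when $k\ge1$ and $d_{k-1}=d_k$. In the product $(S_k-\nu_k)R$, each of $S_{k-1}$ and $S_k$ occurs through the same polynomial $\prod_{j\ge k}(\,\cdot\,-\nu_j)$. Hence $(S_k-\nu_k)Rf$ is antisymmetric in $x_{k-1},x_k$, and for a blocked step
\[
\nu_k\bigl[Jf(d+\ee_k)-Jf(d)\bigr]=\nu^{-d}(S_k-\nu_k)Rf(d)=0.
\]
Blocking can therefore be ignored:
\[
KJf(d)=\sum_k\nu_kJf(d+\ee_k)=\nu^{-d}MRf(d)=JMf(d).
\]

(b) If $z+\ee_k\notin W$, then $z+\ee_k+\delta$ has two equal coordinates, so $f$ vanishes there.

(c) $Rf(d)$ is a linear combination of the values $f(d+r)$ with $0\le r_i\le N-i$, and $r=\delta$ has coefficient $1$. A nonzero value requires distinct $r_i$, which forces $r_N=0$, then $r_{N-1}=1$, and so on.
\end{proof}

\section{Emptiness probabilities as sums of non-crossing probabilities}
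\label{sec:id}
We now choose $f$ so that $Jf$ detects the empty system. The result is Theorem~4 of \cite{DW}.

\begin{theorem}
\label{thm:main}
If $\nu_1,\ldots,\nu_N$ are distinct, then for all $t>0$,
\[
k_t(0,0)=\sum_{\sigma\in\Sym_{N+1}:\,\sigma(N)=0}\frac{\Pm^{\sigma(\nu)}(T>t)}{\omega_N(\sigma(\nu))}.
\]
\end{theorem}

\begin{proof}
Put
\[
g(x)=\nu_0^{x_N}\det\bigl\{\nu_{j+1}^{x_i}\bigr\}_{0\le i,j<N},
\]
and let $f$ be the antisymmetric function that equals $g$ on $\{x_0>\cdots>x_N\}$. As $g$ is antisymmetric in its first $N$ arguments, $f(x)=g(x)$ whenever $x_N$ is strictly smaller than all other coordinates. The empty states form the set $E=\{d\in W:d_0=d_N\}$, and we claim that
\begin{equation}
\label{eq:empty}
Jf=g(\delta)\,1_E\qquad\text{on }W.
\end{equation}

For $d\in E$ we have $g(d+\delta)=\nu^dg(\delta)$, so the claim is Proposition~\ref{prop:J}(c). Now let $d\in W\setminus E$. The operator $R$ is the product of $R_0=\prod_{j=1}^N(S_0-\nu_j)$ and a polynomial in $S_1,\ldots,S_{N-1}$. It thus suffices to show that $R_0f(x)=0$ when $x_0>x_N$ and $x_1,\ldots,x_{N-1}\ge x_N$. If $x_i=x_N$ for some $0<i<N$, then $f$ vanishes at all points $x+r\ee_0$, $r\ge0$. Otherwise $f=g$ at all these points. As a function of $x_0$, the determinant $g$ is a linear combination of $\nu_1^{x_0},\ldots,\nu_N^{x_0}$, and $R_0$ annihilates each of them. This proves (\ref{eq:empty}).

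Applying parts (a), (c) and (b) of Proposition~\ref{prop:J} in turn, we get
\begin{equation}
\label{eq:chain}
g(\delta)\,K^n1_E(0)=JM^nf(0)=M^nf(\delta)=\sum_{z\in W}b_n(0,z)\,g(z+\delta).
\end{equation}
Expand the determinant as $g(x)=\sum_{\sigma(N)=0}\epsilon_\sigma\,\sigma(\nu)^x$, where $\epsilon_\sigma$ is the sign of $(\sigma(0),\ldots,\sigma(N-1))$ as a rearrangement of $(1,\ldots,N)$. For each such $\sigma$, with $\lambda=\sigma(\nu)$, reordering the columns and using Vandermonde's formula gives
\[
g(\delta)=\epsilon_\sigma\det\bigl\{\lambda_j^{N-i}\bigr\}_{0\le i,j<N}=\epsilon_\sigma\lambda^\delta\omega_N(\lambda)\ne0.
\]
So (\ref{eq:chain}) reads
\[
K^n1_E(0)=\sum_{\sigma(N)=0}\frac1{\omega_N(\sigma(\nu))}\sum_{z\in W}b_n(0,z)\,\sigma(\nu)^z.
\]
Multiply by $e^{-|\nu|t}t^n/n!$ and sum over $n$. Since $|\sigma(\nu)|=|\nu|$, the theorem follows from (\ref{eq:poisD}) and (\ref{eq:poisX}).
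\end{proof}

The second identity is Theorem~5 of \cite{DW}. It is stated there for stable networks, but stability plays no part in the proof below.

\begin{theorem}
\label{thm:second}
If $\nu_0,\ldots,\nu_N$ are distinct, then for all $t>0$,
\[
k_t(0,0)=\prod_{j=1}^N(1-\rho_j)\Biggl[1-\sum_{\sigma\in\Sym_{N+1}:\,\sigma(N)\ne0}\frac{\Pm^{\sigma(\nu)}(T>t)}{\omega_{N+1}(\sigma(\nu))}\Biggr].
\]
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:main} to a network with $N+1$ stations, service rates $\nu_0,\ldots,\nu_N$ and arrival rate $\varepsilon$, and let $\varepsilon\downarrow0$. With probability tending to one, the process of rate $\varepsilon$ stays at $0$ throughout $[0,t]$. On that event the network remains empty, and the last coordinate imposes no constraint in the non-crossing probabilities. Hence
\[
1=\sum_{\sigma\in\Sym_{N+1}}\frac{\Pm^{\sigma(\nu)}(T>t)}{\omega_{N+1}(\sigma(\nu))}.
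\]
If $\sigma(N)=0$, then $\omega_{N+1}(\sigma(\nu))=\omega_N(\sigma(\nu))\prod_j(1-\rho_j)$. By Theorem~\ref{thm:main}, these terms add up to $k_t(0,0)/\prod_j(1-\rho_j)$.
\end{proof}

\section{Relaxation times}
\label{sec:relax}
Let $\nu_{(1)}\le\cdots\le\nu_{(N)}$ be the ordered service rates, and assume throughout this section that $\rho:=\nu_0/\nu_{(1)}<1$. Under this condition $Q$ is ergodic, with stationary law $\prod_j(1-\rho_j)\rho_j^{q_j}$; see \cite[Sec.~2.2]{Ke}. Set
\[
r_t=k_t(0,0)-\prod_{j=1}^N(1-\rho_j),\qquad \gamma=\bigl(\sqrt{\nu_{(1)}}-\sqrt{\nu_0}\bigr)^2.
\]
We shall use Chernoff's bound: if $U$ and $V$ are independent Poisson variables with means $0<u\le v$, then
\begin{equation}
\label{eq:chernoff}
\pr(U\ge V)\le\mathbb E\,(v/u)^{(U-V)/2}=e^{-(\sqrt v-\sqrt u)^2}.
\end{equation}

\begin{theorem}
\label{thm:relax}
We have $r_t>0$ and $t^{-1}\log r_t\to-\gamma$ as $t\to\infty$, whether or not the service rates are distinct. The relaxation time is therefore $1/\gamma$, as for the M/M/1 queue with rates $\nu_0$ and $\nu_{(1)}$.
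\end{theorem}

\begin{proof}
Use $X$ under $\Pm^\nu$ as the clocks of an initially empty network, and write $X_k(s,t]=X_k(t)-X_k(s)$. Then $D_0=X_0$ and
\[
D_k(t)=\min_{0\le s\le t}\{D_{k-1}(s)+X_k(s,t]\},
\]
the minimum being attained at the last blocked ring of clock $k$, or at $0$ if there is none. Iterating, we see that $D_N(t)=X_0(t)$, which means $Q(t)=0$, if and only if
\[
X_0(s_0,t]\le\sum_{k=1}^NX_k(s_{k-1},s_k]\qquad\text{for all }0\le s_0\le\cdots\le s_N=t.
\]
Reversing the clocks on $[0,t]$ yields $k_t(0,0)=\Pm^\nu(\tau>t)$, where
\[
\tau=\inf\{s:X_0(s)>G(s)\},\qquad G(s)=\min_{0=s_N\le\cdots\le s_0=s}\ \sum_{k=1}^NX_k(s_k,s_{k-1}].
\]
Here $G$ is a nondecreasing right-continuous step function, and $G\le X_k$ for every $k\ge1$. Letting $t\to\infty$ gives
\begin{equation}
\label{eq:tau}
\Pm^\nu(\tau=\infty)=\prod_{j=1}^N(1-\rho_j)>0,\qquad r_t=\Pm^\nu(t<\tau<\infty).
\end{equation}

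\emph{Upper bound.} If $n<\tau\le n+1$ for an integer $n$, then $X_0(n+1)\ge G(n)$. In the definition of $G(n)$, put $m_k=\lceil s_k\rceil$. The interval $(s_k,s_{k-1}]$ contains the possibly empty interval $(m_k,m_{k-1}-1]$, and these smaller intervals have total length at least $n-N$. So $G(n)$ is at least the minimum of at most $(n+1)^N$ Poisson variables, each independent of $X_0$ and with mean at least $\nu_{(1)}(n-N)$. For large $n$, the union bound and (\ref{eq:chernoff}) give
\[
\Pm^\nu(n<\tau\le n+1)\le e^{-\gamma n+O(\log n)}.
\]
Summing over $n\ge\lfloor t\rfloor$ shows that $\limsup t^{-1}\log r_t\le-\gamma$.

\emph{Lower bound.} Choose a station $b$ with $\nu_b=\nu_{(1)}$, and let $Z=X_b-X_0$. Since $G\le X_b$, the time $\tau$ occurs no later than the first visit of $Z$ to $-1$. From $z\ge0$, the walk $Z$ reaches $-1$ with probability $\rho^{z+1}$. Therefore
\[
r_t\ge\Em^\nu\bigl[\rho^{Z(t)+1};\,\tau>t\bigr]>0.
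\]
Fix $1<\theta<\rho^{-1/2}$, and let $\mu$ agree with $\nu$ except that $\mu_0=\theta\nu_0$ and $\mu_b=\nu_b/\theta$. These rates are again stable, and $|\nu|-|\mu|\le\gamma$ because $\mu_0+\mu_b\ge2\sqrt{\nu_0\nu_b}$. The density of $\Pm^\nu$ with respect to $\Pm^\mu$ on $[0,t]$ is $\theta^{Z(t)}e^{(|\mu|-|\nu|)t}$, which is at least $e^{-\gamma t}$ on $\{\tau>t\}$. Hence
\[
r_t\ge e^{-\gamma t}\,\Em^\mu\bigl[\rho^{Z(t)+1};\,\tau=\infty\bigr].
\]
Under $\Pm^\mu$, the event $\{\tau=\infty\}$ has positive probability by (\ref{eq:tau}), and $Z(t)/t\to\mu_b-\mu_0$ almost surely. It follows that
\[
\liminf t^{-1}\log r_t\ge-\gamma+(\mu_b-\mu_0)\log\rho.
\]
As $\theta\uparrow\rho^{-1/2}$, the difference $\mu_b-\mu_0$ tends to $0$.
\end{proof}

For distinct rates, Theorem~\ref{thm:second} now identifies the leading term of $r_t$. This is Corollary~7 of \cite{DW}.

\begin{corollary}
Suppose that the rates are distinct, and let $\bar\lambda=(\nu_{(N)},\ldots,\nu_{(2)},\nu_0,\nu_{(1)})$. As $t\to\infty$,
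\[
r_t\sim\frac{\rho}{\prod_{1\le i<j\le N}(1-\nu_{(i)}/\nu_{(j)})}\;\Pm^{\bar\lambda}(T>t).
\]
\end{corollary}

\begin{proof}
The right-hand side is the term of Theorem~\ref{thm:second} with $\sigma(\nu)=\bar\lambda$, because $-(1-\rho)/(1-\rho^{-1})=\rho$. By Theorem~\ref{thm:relax}, it suffices to show that each of the other terms decays at an exponential rate greater than $\gamma$.

Let $\lambda\ne\bar\lambda$ be a rearrangement of $\nu$ that does not end in $\nu_0$. On $\{T>t\}$ we have $X_i(t)\ge X_j(t)$ for all $i<j$. If some $\nu_{(k)}$ with $k\ge2$ comes after $\nu_0$ in $\lambda$, then (\ref{eq:chernoff}) for this pair gives a rate of at least $(\sqrt{\nu_{(k)}}-\sqrt{\nu_0})^2>\gamma$. Otherwise $\lambda$ ends in $(\nu_0,\nu_{(1)})$, and $\lambda_i<\lambda_j$ for some $i<j\le N-2$ because $\lambda\ne\bar\lambda$. The pairs $(X_i,X_j)$ and $(X_{N-1},X_N)$ are independent, so (\ref{eq:chernoff}) gives a rate of at least $\gamma+(\sqrt{\lambda_j}-\sqrt{\lambda_i})^2>\gamma$.
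\end{proof}

\section{Generalizations}
\label{sec:gen}
Nothing above depends on this section. Its purpose is to show that another choice of $f$ in Proposition~\ref{prop:J} gives the general transition probabilities in Propositions~2 and~8 of \cite{DW}. The rates are now arbitrary positive numbers.

For $i\le j$, let $h_r^{i,j}$ and $e_r^{i,j}$ be the complete and the elementary symmetric polynomial of degree $r$ in $\nu_{i+1},\ldots,\nu_j$. Both vanish for $r<0$, and both equal $1_{\{r=0\}}$ when $i=j$. With indices $0\le i,j\le N$, set
\begin{align*}
\Lambda(z,d)&=\nu^{d-z}\det\bigl\{h^{j,N}_{z_i-d_j-i+j}\bigr\},\\
\Pi(d,z)&=\nu^{z-d}\det\bigl\{(-1)^{d_i-z_j-i+j}e^{i,N}_{d_i-z_j-i+j}\bigr\}.
\end{align*}
For $q\in\Z_+^N$, let $[q,\ell]$ be the point of $W$ with queue lengths $q$ and last coordinate $\ell$.

\begin{proposition}
For $d,d'\in W$, $q,q'\in\Z_+^N$ and $t>0$,
\begin{align*}
\pr(D(t)=d'\mid D(0)=d)&=\sum_{z\in W}\Pi(d,z)\,\Em^\nu_z\bigl[\Lambda(X(t),d');\,T>t\bigr],\\
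k_t(q,q')&=\sum_{z\in W}\Pi([q,0],z)\,\Em^\nu_z\bigl[\Lambda(X(t),[q',X_N(t)]);\,T>t\bigr].
\end{align*}
Both sums have finitely many nonzero terms.
\end{proposition}

\begin{proof}
Write $R=\prod_i\sum_r(-1)^re_r^{i,N}S_i^{N-i-r}$, expand, and sort the arguments into decreasing order. For antisymmetric $F$ this gives the finite sum
\begin{equation}
\label{eq:Pi}
JF(d)=\sum_{z\in W}\Pi(d,z)\,\nu^{-z}F(z+\delta).
\end{equation}

Take $f(x)=\nu^{d'}\det\{h^{j,N}_{x_i-d'_j-N+j}\}$. This function is antisymmetric, and $\nu^{-z}f(z+\delta)=\Lambda(z,d')$. We check that $Jf=1_{\{d'\}}$ on $W$, by the argument used to invert $\Lambda$ in \cite{DW1}. We have $Rf(d)=\nu^{d'}\det\{a_{ij}\}$, where $\prod_{k>i}(S_i-\nu_k)$ has been applied to row $i$. The identity $h^{j,k}_{r+1}-\nu_kh^{j,k}_r=h^{j,k-1}_{r+1}$ shows that $a_{ij}=h^{j,i}_{d_i-d'_j-i+j}$ for $i\ge j$. In particular $a_{jj}=1_{\{d_j=d'_j\}}$, and for $i>j$ a nonzero $a_{ij}$ requires $d_i>d'_j$. For $i<j$, the remaining factors apply forward shifts to $1_{\{x_i=d'_j\}}$, so a nonzero $a_{ij}$ requires $d_i\le d'_j$.

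A permutation other than the identity, with least non-fixed point $k$, uses entries $a_{kj}$ and $a_{ik}$ with $i,j>k$. If both were nonzero, we would have $d_k\le d'_j\le d'_k<d_i\le d_k$, which is absurd. So only the diagonal contributes, and $Jf=1_{\{d'\}}$.

Proposition~\ref{prop:J}(a), (b) and (\ref{eq:Pi}) with $F=M^nf$ now give
\[
K^n1_{\{d'\}}(d)=\sum_{z,z'\in W}\Pi(d,z)\,b_n(z,z')\,\nu^{z'-z}\Lambda(z',d').
\]
The first formula follows from (\ref{eq:poisD}) and (\ref{eq:poisX}). For the second, take $d=[q,0]$ and sum over $d'=[q',\ell]$, $\ell\in\Z$. The determinant in $\Lambda(z',d')$ has a zero last row if $z'_N<\ell$ and a zero last column if $z'_N>\ell$, so only $\ell=z'_N$ contributes. All series converge absolutely, since $\Lambda$ grows at most exponentially in its arguments.
\end{proof}

\end{document}
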